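\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Large-data boundedness in a tumor invasion model]{Large-data boundedness and optimal convergence rates in a chemotaxis model for tumor invasion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the tumor invasion system
\[
u_t=\Delta u-\nabla\cdot(u\nabla v),\quad v_t=\Delta v+wz,\quad w_t=-wz,\quad z_t=\Delta z-z+u
\]
under Neumann conditions in a smooth bounded domain of $\R^n$. Boundedness was known for $n\le3$, and for small data when $n\ge4$. We prove that every solution is global and bounded in the critical dimension $n=4$, and that every radial solution in a ball is global and bounded in any dimension. For general solutions with $n\ge5$, we show that either a bound for $u$ in the critical space $L^{n/4}$ or smallness of $w_0$ alone is sufficient, and that blow-up in infinite time never occurs. We also find the optimal rates of convergence to equilibrium.
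\end{abstract}
\maketitle

\section{Introduction and main results}
This paper concerns the problem
\begin{equation}\label{model}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v),&x\in\Omega,\ t>0,\\
v_t=\Delta v+wz,&x\in\Omega,\ t>0,\\
w_t=-wz,&x\in\Omega,\ t>0,\\
z_t=\Delta z-z+u,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu z=0,&x\in\partial\Omega,\ t>0,\\
(u,v,w,z)(\cdot,0)=(u_0,v_0,w_0,z_0),&x\in\Omega,
\end{cases}
\end{equation}
in a smooth bounded domain $\Omega\subset\R^n$, with nonnegative data
\begin{equation}\label{data}
(u_0,v_0,w_0,z_0)\in C^0(\bar\Omega)\times W^{1,\infty}(\Omega)\times C^1(\bar\Omega)\times C^0(\bar\Omega),\qquad u_0\not\equiv0.
\end{equation}
(If $u_0\equiv0$, then $u\equiv 0$ and boundedness is immediate.) The model is due to Fujie, Ito and Yokota \cite{FIY}. Tumor cells $u$ secrete an enzyme $z$, which converts the extracellular matrix $w$ into a diffusible attractant $v$. Let $T_m$ be the maximal existence time. We call the solution \emph{globally bounded} if $T_m=\infty$ and
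\[
\sup_{t>0}\big(\|u(t)\|_{L^\infty}+\|v(t)\|_{W^{1,\infty}}+\|w(t)\|_{L^\infty}+\|z(t)\|_{L^\infty}\big)<\infty .
\]
A bar denotes the mean over $\Omega$, and $\lambda_1$ is the first positive Neumann eigenvalue of $-\Delta$. Of the following known results, the first is due to Fujie, Ito, Winkler and Yokota \cite{FIWY} and the others to Jin and Xiang \cite{JX}.
\begin{itemize}
\item[(R1)] For $n\le3$, all solutions are globally bounded and tend to $(\bar u_0,\bar v_0+\bar w_0,0,\bar u_0)$.
\item[(R2)] A bound for $u$ in $L^{n/4+\epsilon}$, with $\epsilon>0$, implies global boundedness.
\item[(R3)] For $n\ge4$, smallness of $\|u_0\|_{L^{n/4}}$, $\|z_0\|_{L^{n/2}}$ and $\|\nabla v_0\|_{L^n}$ implies global boundedness.
\item[(R4)] Globally bounded solutions converge exponentially. The exponents obtained for $u,v,w,z$ are $\frac12\min\{\lambda_1,\frac{\bar u_0}3\}$, $\min\{\lambda_1,\frac{\bar u_0}3\}$, $\frac{\bar u_0}2$ and $\min\{1,\frac{\lambda_1}2,\frac{\bar u_0}6\}$.
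\end{itemize}
Jin and Xiang asked whether large solutions can blow up when $n\ge4$. Variants with nonlinear diffusion have been studied since, for instance in \cite{FIIY}, but we know of no large-data result for \eqref{model} itself in these dimensions.

Two related systems suggest opposite answers. If the second equation is replaced by $v_t=\Delta v-v+z$, there is a critical mass for $n=4$ \cite{FS1,FS2}, and radial solutions of any mass can blow up for $n\ge5$ \cite{MLL}. On the other hand, for a directly consumed signal, $v_t=\Delta v-uv$, Shi, Wang and Yang \cite{SWY} recently proved global existence in all dimensions. Their proof uses an entropy in which the cross terms cancel, and no such entropy is known for \eqref{model}.

To state our results, put
\[
(\omega_v(t),\omega_u(t))=
\begin{cases}
(e^{-\bar u_0t},\ e^{-\bar u_0t}),&\bar u_0<\lambda_1,\\
((1+t)e^{-\lambda_1t},\ (1+t)^2e^{-\lambda_1t}),&\bar u_0=\lambda_1,\\
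(e^{-\lambda_1t},\ (1+t)e^{-\lambda_1t}),&\bar u_0>\lambda_1.
\end{cases}
\]

\begin{theorem}[Boundedness and optimal rates]\label{main}
Assume \eqref{data}.
\begin{itemize}
\item[(B1)] \textbf{(Dimension four)} If $n=4$, the solution is globally bounded.
\item[(B2)] \textbf{(Radial data)} If $n\ge5$, $\Omega$ is a ball and the data are radial, the solution is globally bounded.
\item[(B3)] \textbf{(Endpoint criterion)} If $n\ge5$ and $\sup_{t<T_m}\|u(t)\|_{L^{n/4}}<\infty$, the solution is globally bounded.
\item[(B4)] \textbf{(Small matrix; no late blow-up)} Let $n\ge4$. There are $\e_*,c_*>0$, depending only on $\Omega$, such that the solution is globally bounded if $\|w_0\|_{L^\infty}\le\e_*$, and also if
\[
T_m>T_*:=1+(c_*\bar u_0)^{-1}\log_+(\|w_0\|_{L^\infty}/\e_*).
\]
\item[(C)] \textbf{(Optimal rates)} Let $n\ge1$. For each globally bounded solution there is $C>0$ such that, for all $t>0$,
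\begin{equation}\label{rates}
\begin{cases}
C^{-1}w_0e^{-\bar u_0t}\le w(t)\le Cw_0e^{-\bar u_0t}\quad\text{in }\Omega,\\
\|v(t)-\bar v_0-\bar w_0\|_{W^{1,\infty}}\le C\omega_v(t),\\
\|u(t)-\bar u_0\|_{L^\infty}\le C\omega_u(t),\\
\|z(t)-\bar u_0-(\bar z_0-\bar u_0)e^{-t}\|_{L^\infty}\le C\omega_u(t).
\end{cases}
\end{equation}
Suppose that some eigenfunction $\varphi$ for $\lambda_1$ satisfies $0\le w_0\varphi\not\equiv0$ and $\int_\Omega v_0\varphi\ge0$. Then the last three inequalities also hold in reverse for large $t$, with a smaller positive constant.
\end{itemize}
\end{theorem}

Parts (B1) and (B2) answer the question of \cite{JX} for $n=4$, and for radial solutions in every dimension. In particular, \eqref{model} has no critical mass in dimension four. Part (B3) removes the $\epsilon$ from (R2). Part (B4) puts no size restriction on $u_0,v_0,z_0$, in the spirit of Tao's theorem for consumption \cite{Tao}. By (R1) and (B4), solutions attaining the rates in (C) exist for every $\Omega$ and every $u_0$: take $v_0$ constant and $w_0$ small and supported in $\{\varphi>0\}$.

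The main step towards (B1) is a scale-invariant bound for time averages of $\int u\log u$. It comes from the relative entropy between $u$ and its own heat potential. The error term in that inequality is of critical size. We absorb it by showing that cells can be concentrated at only boundedly many scales near a point where the matrix is not yet exhausted. Borrowed ideas are credited where they are used.

The theorem does not settle the question completely. For $n\ge5$, nonradial data and large $w_0$, blow-up at a time $T_m\le T_*$, with unbounded $L^{n/4}$ norm, remains open.

\section{Preliminaries}
We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|_{p,\infty}$ for the weak $L^p$ quasinorm. Balls $B_R(x)$ are intersected with $\Omega$. We set $M=\int_\Omega u_0$ and $K=\|w_0\|_\infty$. Let $\Gamma(s,x,y)$ be the symmetric kernel of the Neumann heat semigroup $e^{s\Delta}$.

The next estimates are standard. For (i) and (ii) with small $s$, see \cite{Wang} and \cite[Lemma 2.2]{SWY}; larger $s$ are covered by positivity, the semigroup property and the spectral gap. For (iii), see \cite[Lemma 1.3]{Win} and \cite[Lemma 2.1]{Cao}.

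\begin{lemma}\label{heat}
There are $C,\kappa>0$, depending only on $\Omega$, such that the following hold for all $s>0$.
\begin{itemize}
\item[(i)] $\Gamma\le C(1+s^{-n/2})e^{-|x-y|^2/(\kappa s)}$ and $|\nabla_x\Gamma|\le Cs^{-(n+1)/2}e^{-|x-y|^2/(\kappa s)}$.
\item[(ii)] For each $\Lambda>0$ there is $c_\Lambda>0$, independent of $s$, with $\Gamma\ge c_\Lambda(1+s^{-n/2})$ whenever $|x-y|^2\le\Lambda s$.
\item[(iii)] $\|e^{s\Delta}\phi-\bar\phi\|_\infty\le Ce^{-\lambda_1s}\|\phi\|_\infty$, and
\begin{align*}
\|\nabla e^{s\Delta}\phi\|_\infty&\le C(1+s^{-1/2})e^{-\lambda_1s}\|\phi\|_\infty,\\
\|e^{s\Delta}\nabla\cdot F\|_\infty&\le C(1+s^{-3/4})e^{-\lambda_1s}\|F\|_{2n}.
\end{align*}
\end{itemize}
\end{lemma}

By (i), also $\|\nabla e^{s\Delta}\phi\|_\infty\le C\|\nabla\phi\|_\infty$. Put
\[
G_s\phi(x)=s^{-n/2}\int_\Omega e^{-|x-y|^2/(\kappa s)}\phi(y)\,dy .
\]
These operators are uniformly bounded on every $L^p$. For $\phi\ge0$ we have $G_sG_\sigma\phi\le CG_{s+\sigma}\phi$ and $|\nabla e^{s\Delta}\phi|\le Cs^{-1/2}G_s\phi$. For $s$ in a bounded interval we have $e^{s\Delta}\phi\le CG_s\phi$.

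\begin{lemma}[\cite{FIY,FIWY}]\label{local}
Problem \eqref{model} has a unique nonnegative classical solution on a maximal interval $[0,T_m)$, and $u,\nabla v,z$ are bounded on compact subintervals. Moreover $u>0$ for $t>0$, and
\[
\int_\Omega u=M,\qquad \bar v+\bar w=\bar v_0+\bar w_0,\qquad w=w_0e^{-\int_0^tz}.
\]
If $z$ is bounded on $\Omega\times(0,T_m)$, then the solution is globally bounded.
\end{lemma}

For the last assertion, a bound for $z$ gives one for $\nabla v$ by Lemma \ref{heat}(iii), and then one for $u$; see \cite[Section 3]{FIWY} or the proof of \cite[Theorem 3.1]{JX}. We shall often use the formula
\begin{equation}\label{zrep}
z(t)=e^{-t}e^{t\Delta}z_0+\int_0^te^{-s}e^{s\Delta}u(t-s)\,ds .
\end{equation}
Keeping only $s\in(\frac12,1)$ and applying Lemma \ref{heat}(ii), we find $c_*=c_*(\Omega)>0$ with
\begin{equation}\label{zlow}
z\ge c_*\bar u_0\qquad\text{for }1\le t<T_m .
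\end{equation}

We also need the usual relative entropy inequality for two diffusions.

\begin{lemma}\label{relent}
Let $\tilde u,\rho>0$ satisfy Neumann conditions and
\begin{equation}\label{linear}
\tilde u_t=\Delta\tilde u-\nabla\cdot(\tilde u\nabla v),\qquad \rho_t=\Delta\rho+g .
\end{equation}
Then
\[
\frac d{dt}\int_\Omega\rho\log\frac\rho{\tilde u}\le\int_\Omega g\Big(1+\log\frac\rho{\tilde u}\Big)+\frac14\int_\Omega\rho|\nabla v|^2 .
\]
\end{lemma}
\begin{proof}
Put $q=\rho/\tilde u$. Integration by parts shows that the derivative equals
\[
\int g(1+\log q)-\int\frac{\tilde u|\nabla q|^2}q-\int\tilde u\nabla q\cdot\nabla v .
\]
Apply Young's inequality to the last term.
\end{proof}

\section{Boundedness in four and higher dimensions}
Throughout this section $n\ge4$.

\subsection{A criterion in terms of matrix consumption}
For $P=(x,t)$ and $P'=(x',t')$, let $d(P,P')=\max\{|x-x'|,|t-t'|^{1/2}\}$. By $Q_R$ we denote any $d$-ball of radius $R$ in $\Omega\times(0,T_m)$. Since $wz=-w_t$,
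\begin{equation}\label{fmorrey}
\iint_{Q_R}wz\le CKR^n .
\end{equation}

\begin{lemma}\label{criterion}
There is $\e_1=\e_1(\Omega)>0$ with the following property. Suppose that, for some $t_0\in[0,T_m)$ and $R_0>0$, the function $f=wz\one_{\{t>t_0\}}$ satisfies $\iint_{Q_R}f\le\e_1R^n$ for all $Q_R$ with $R\le R_0$. Then the solution is globally bounded.
\end{lemma}
\begin{proof}
Here $C$ depends only on $\Omega$, while $C_0$ may also depend on $R_0$, $t_0$ and the data. By \eqref{fmorrey}, $\iint_{Q_R}f\le\gamma(R)R^n$ for all $R>0$, where $\gamma(R)=\e_1+C_0R^{3/4}$. Lemma \ref{heat}(i) gives $|\nabla\Gamma|\le C\max\{|x-y|,\sqrt s\}^{-n-1}$. Hence, at times after $t_0$,
\begin{equation}\label{riesz}
|\nabla v(P)|\le C_0+C\iint d(P,P')^{-n-1}f(P')\,dP' .
\end{equation}
Fix $t_1\in(t_0,T_m)$, let $\hat u=u\one_{\{t_0<t<t_1\}}$, and put
\[
N=\sup\Big\{R^{\frac12-n}\int_{B_R(x)}u(t):\ x\in\bar\Omega,\ R>0,\ t_0\le t\le t_1\Big\}<\infty .
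\]
Then $\iint_{Q_R}\hat u\le2NR^{n+3/2}$. Take concentric balls $Q_R\subset Q_{2R}$ and points $P\in Q_R$, $P'\in Q_{2R}$. Summation over dyadic shells gives
\[
\iint_{Q_R}d(\cdot,P')^{-n-1}\hat u\le CNR^{1/2},\qquad
\iint_{(Q_{2R})^c}d(P,\cdot)^{-n-1}f\le C\frac{\gamma(R)}R .
\]
By \eqref{riesz} and Fubini's theorem, after enlarging $C_0$,
\begin{equation}\label{flux}
\iint_{Q_R}\hat u|\nabla v|\le CN\gamma(R)R^{n+1/2}\qquad\text{for }R\le4(1+\operatorname{diam}\Omega).
\end{equation}
For $r\le1$, $t\in[t_0,t_1]$ and $t'=\max\{t_0,t-1\}$, the value of $e^{r^2\Delta}u(t)$ at $x$ is
\[
e^{(r^2+t-t')\Delta}u(t')(x)+\int_{t'}^t\!\int_\Omega\nabla_y\Gamma(r^2+t-s,x,y)\cdot(u\nabla v)(y,s)\,dy\,ds .
\]
The first term is at most $C_0$. We estimate the second by \eqref{flux} on the balls of radii $2^jr$ about $(x,t)$. With Lemma \ref{heat}(ii), this yields
\[
r^{\frac12-n}\int_{B_r(x)}u(t)\le C_0+N(C\e_1+C_0r^{1/2}).
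\]
Choose $\e_1$, and then $r_0\le1$, so that the bracket is at most $\frac12$ for $r\le r_0$. For $r\ge r_0$ use mass conservation. It follows that $N$ is bounded independently of $t_1$. Thus $\|e^{s\Delta}u(t)\|_\infty\le C_0(1+s^{-1/4})$ for all $t<T_m$, and $z$ is bounded by \eqref{zrep}. Lemma \ref{local} completes the proof.
\end{proof}

We measure concentration by
\[
\mu_R(t)=\sup_{x\in\bar\Omega}R^{4-n}\int_{B_R(x)}u(t),\qquad \mu^*=\limsup_{R\to0}\sup_{t<T_m}\mu_R(t).
\]
Covering $\Omega$ by cubes of diameter less than $\sqrt s$ shows that
\begin{equation}\label{Gmu}
\|G_su(t)\|_\infty\le Cs^{-2}\mu_{\sqrt s}(t).
\end{equation}

\begin{corollary}\label{cor}
\textup{(i)} There is $\e_*=\e_*(\Omega)>0$ such that the solution is globally bounded whenever, for some $t_0<T_m$, we have $w(t_0)-w(t)\le\e_*$ in $\Omega$ for all $t\in(t_0,T_m)$.

\textup{(ii)} If $T_m<\infty$, then $\mu^*>0$.
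\end{corollary}
\begin{proof}
Part (i) follows from Lemma \ref{criterion}, because $wz=-w_t$. For (ii), suppose that $\mu^*=0$ and let $\delta>0$. By \eqref{Gmu} and mass conservation, $\|G_su(t)\|_\infty\le\delta s^{-2}+C_\delta$ for all $s>0$ and $t<T_m$. Then \eqref{zrep} gives $\|G_{R^2}z(t)\|_\infty\le C\delta R^{-2}+C_\delta$, so
\[
\iint_{Q_R}wz\le(C\delta+C_\delta R^2)R^n .
\]
For small $\delta$, Lemma \ref{criterion} gives $T_m=\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of \textup{(B4)}]
Apply Corollary \ref{cor}(i) with $t_0=0$, or with $t_0=T_*$. In the second case $w(T_*)\le\e_*$ by \eqref{zlow}.
\end{proof}

By (B4), every global solution is bounded. \emph{For the rest of this section we therefore assume that $T:=T_m<\infty$ and seek a contradiction.} Constants may depend on $T$ and on the solution, but not on the times and scales introduced below.

\subsection{Consequences of a bound in $L^{n/4}$}
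In this subsection and the next two we assume that $\sup_{t<T}\|u(t)\|_{n/4}<\infty$. This is automatic if $n=4$. It implies $\mu_R\le C$ and $\|G_su\|_\infty\le Cs^{-2}$. Given $t_0\in[0,T)$, define for $t\ge t_0$
\[
\zeta(t)=\int_0^{t-t_0}e^{s\Delta}u(t-s)\,ds,\qquad
\beta(t)=\int_0^{t-t_0}s^{-1/2}G_s(w\zeta)(t-s)\,ds,
\]
and let $\zeta=0$ for $t<t_0$.

\begin{lemma}\label{weak}
For $t_0<t<T$ we have
\begin{equation}\label{gradv}
|\nabla v(t)|\le C(t-t_0)^{-1/2}+C\beta(t),\qquad \|\nabla v(t)\|_{n,\infty}\le C .
\end{equation}
Suppose in addition that $\mu_R\le\delta$ on $[t_0,T)$ for all $R\in[r,\sqrt{T-t_0}]$. Then
\begin{equation}\label{betaweak}
|\{\beta(t)>\lambda\}|\le C\delta^{3n/4}\lambda^{-n}\qquad\text{for }0<\lambda\le\delta/r .
\end{equation}
\end{lemma}
\begin{proof}
We have $|\nabla v(t)|\le C+C\int_0^ts^{-1/2}G_s(wz)(t-s)\,ds$, and by \eqref{zrep},
\[
z(t)\le C+\zeta(t)+C\int_0^{\min\{t,t_0\}}G_{t-\sigma}u(\sigma)\,d\sigma .
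\]
The last term contributes to $|\nabla v(t)|$ at most
\[
C\int_0^{t_0}(t-\sigma)^{1/2}G_{t-\sigma}u(\sigma)\,d\sigma\le C(t-t_0)^{-1/2}.
\]
This proves the first estimate. Next,
\[
\beta(t)\le C\int_0^{t-t_0}s^{1/2}G_su(t-s)\,ds .
\]
Split this integral at $\ell=(C_1\delta/\lambda)^2\ge r^2$. By \eqref{Gmu}, the part $s>\ell$ is at most $\lambda/2$ if $C_1\ge1$ is large. The part $s<\ell$ has $L^{n/4}$ norm at most $C\ell^{3/2}$. Chebyshev's inequality gives \eqref{betaweak}.

Finally, for $t_0=0$ we have $|\nabla v|\le C+C\beta$, and \eqref{betaweak} applies with $\delta=C$ and every $r>0$. This gives the weak $L^n$ bound.
\end{proof}

The next lemma shows that a fixed fraction of any spread-out part of $u$ follows the heat flow.

\begin{lemma}\label{follow}
Let $0<t'<t<T$, let $0\le\phi\le k$ be continuous, and let $m=\int\phi>0$. Let $\tilde u,\rho$ solve \eqref{linear} with $g=0$ and $\tilde u(t')=\rho(t')=\phi$. Then for every $\lambda>0$,
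\[
\int_\Omega(\tilde u-\rho)_+(t)\le m\sqrt{1-e^{-D/m}},\qquad D=C(t-t')(\lambda^2m+k\lambda^{2-n}).
\]
\end{lemma}
\begin{proof}
By approximation we may assume $\phi>0$. Distinguishing whether $|\nabla v|\le\lambda$ and using \eqref{gradv}, we get $\int\rho|\nabla v|^2\le\lambda^2m+Ck\lambda^{2-n}$. So $\int\rho\log(\rho/\tilde u)\le D$ at time $t$, by Lemma \ref{relent}. The rest is the Bretagnolle--Huber inequality \cite{BH}: if $a=\int(\tilde u-\rho)_+$, the Jensen and Cauchy--Schwarz inequalities give
\[
m^2e^{-D/m}\le\Big(\int\sqrt{\rho\tilde u}\Big)^2\le\int\min\{\rho,\tilde u\}\int\max\{\rho,\tilde u\}=m^2-a^2 .\qedhere
\]
\end{proof}

\subsection{The four-dimensional case}
Let $n=4$ and $0<t_0<t_0+\theta<T$. Put
\[
Q=\Omega\times(t_0,t_0+\theta),\qquad X=\theta+\iint_Qu\log_+(\theta^2u)<\infty .
\]
Our aim is to show that $X\le C\theta$. The second estimate in the next lemma is where the exhaustion of the matrix enters.

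\begin{lemma}\label{key}
For every $\e>0$ there is $C_\e$ such that
\[
\iint_Q\zeta^2\le CX,\qquad\iint_Q(w\zeta)^2\le\e X+C_\e\theta,\qquad\iint_Q\beta^4\le C\iint_Q(w\zeta)^2 .
\]
\end{lemma}
\begin{proof}
In this proof all sets lie in $Q$, and $u$ is replaced by zero outside $Q$.

\emph{Step 1: level sets of $\zeta$.} For $j\ge0$ let $k_j=R_j^{-2}=4^j/\theta$. Since $\int\zeta\le M\theta$, every measurable set $S$ satisfies
\begin{equation}\label{layers}
\iint_S\zeta^2\le M\theta+16\sum_jk_j^2\,|S\cap\{\zeta>k_j\}| .
\end{equation}
Fix $\Lambda_0\ge1$ so large that the range $s>\Lambda_0R_j^2$ contributes at most $k_j/4$ to $\zeta$. This is possible because $\|e^{s\Delta}u\|_\infty\le Cs^{-2}$. For $\eta\in(0,\Lambda_0]$, let $\zeta_j'$ and $\zeta_j''$ be the contributions of $s<\eta R_j^2$ and of $\eta R_j^2<s<\Lambda_0R_j^2$. Then
\[
\{\zeta>k_j\}\subset\{\zeta_j'>k_j/2\}\cup\{\zeta_j''>k_j/4\}.
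\]
The part $\min\{u,k_j^2/(4\Lambda_0)\}$ of $u$ contributes at most $k_j/4$ to $\zeta'_j$. Estimating the remainder in $L^1(Q)$, we obtain
\begin{equation}\label{near}
\sum_jk_j^2|\{\zeta_j'>k_j/2\}|\le4\eta\sum_j\iint_Q\Big(u-\frac{k_j^2}{4\Lambda_0}\Big)_+\le C\eta X .
\end{equation}
For $\eta=\Lambda_0$ we have $\zeta_j''=0$, and the first assertion follows.

\emph{Step 2: reduction of the second assertion.} Let $Y(t)=\int_{t_0}^t\zeta$. Since $z\ge e^{-T}\zeta$, we have $w\le K\exp(-e^{-T}Y)$. By the first assertion we can fix $L$ so that $\{Y>L\}$ contributes at most $\e X/2$ to $\iint(w\zeta)^2$. On $\{Y\le L\}$ we use \eqref{layers} and \eqref{near}, with $\eta$ small. It remains to prove that
\begin{equation}\label{count}
\sum_jR_j^{-4}|S_j|\le C\theta,\qquad S_j=\{Y\le L,\ \zeta_j''>k_j/4\}.
\end{equation}
In Step 3, constants may depend on $\eta$ and $L$.

\emph{Step 3: counting scales.} By the Gaussian upper bound and mass conservation, there are $\Lambda\ge\Lambda_0$ and $a\in(0,1)$ such that each $(x,t)\in S_j$ satisfies
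\[
\iint_{\mathcal C_j(x,t)}u\ge3aMR_j^2,\qquad \mathcal C_j(x,t)=B_{\Lambda R_j}(x)\times(t-\Lambda R_j^2,t).
\]
Call an index $i\ge0$ \emph{occupied at} $(y,\tau)$ if
\[
\iint_{\mathcal C_i^-(y,\tau)}u\ge aMR_i^2,\qquad\mathcal C_i^-(y,\tau)=B_{2\Lambda R_i}(y)\times(\tau-\Lambda R_i^2,\tau-aR_i^2).
\]
Fix $(x,t)\in S_j$. Cut $\mathcal C_j(x,t)$ in time into an early, a middle and a late part, on each of which $\iint u\ge aMR_j^2$. The middle part lasts at least $aR_j^2$, since the mass at each time is at most $M$. Hence, for every $(y,\tau)$ in the late part, $\mathcal C_j^-(y,\tau)$ contains the early part. So $j$ is occupied at $(y,\tau)$.

Now let $i\le j$ be any index occupied at such a point $(y,\tau)$. We have
\[
Y(x,t)=\iint_{\{\sigma<t\}}u(y',\sigma)\int_0^{t-\sigma}\Gamma(s,x,y')\,ds\,dy'\,d\sigma .
\]
On $\mathcal C_i^-(y,\tau)$ we have $|x-y'|\le3\Lambda R_i$ and $t-\sigma\ge aR_i^2$. By Lemma \ref{heat}(ii), the inner integral is at least $cR_i^{-2}$ there. So this cylinder contributes at least $caM$ to $Y(x,t)$. The cylinders $\mathcal C_i^-(y,\tau)$ overlap at most $1+\log_4(\Lambda/a)$ times, and $Y(x,t)\le L$. Therefore at most $N$ indices $i\le j$ are occupied at $(y,\tau)$, where $N$ depends only on the constants fixed so far.

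Let $A_j$ be the set of points at which $j$ is one of the first $N$ occupied indices. Then $\sum_j\one_{A_j}\le N$, and we have shown that
\[
\iint_{\mathcal C_j(x,t)}u\one_{A_j}\ge aMR_j^2\qquad\text{for }(x,t)\in S_j .
\]
Integrating over $S_j$ gives $R_j^2|S_j|\le CR_j^6\iint_Qu\one_{A_j}$. Since $\iint_Qu=M\theta$, summation over $j$ proves \eqref{count}.

\emph{Step 4: the third assertion.} We use a splitting as in Hedberg's inequality \cite{He}. Note that
\[
\|G_s(w\zeta)\|_\infty\le C\int_0^\infty(s+\sigma)^{-2}d\sigma=C/s .
\]
So the range $s>C_1\lambda^{-2}$ contributes at most $\lambda/3$ to $\beta$ if $C_1$ is large. In the remaining range, $\min\{w\zeta,c\lambda^2\}$ contributes at most $\lambda/3$ if $c$ is small. Estimating the rest in $L^1(Q)$ gives
\[
|\{\beta>\lambda\}|\le C\lambda^{-2}\iint_Q(w\zeta-c\lambda^2)_+ .
\]
Multiply by $4\lambda^3$ and integrate over $\lambda>0$.
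\end{proof}

\begin{lemma}\label{entropy}
We have $X\le C\theta$, with $C$ independent of $t_0$ and $\theta$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{relent} with $\rho=\zeta$, $g=u$ and $\tilde u=\theta u$. The quantity $\int\zeta\log\frac\zeta{\theta u}$ tends to $0$ as $t\downarrow t_0$. It is nonnegative at $t_0+\theta$ by Jensen's inequality, since then $\int\zeta=\int\theta u$. Using also $u\log_+\frac\zeta{\theta u}\le\zeta/\theta$, we get
\[
\iint_Qu\log_+\frac{\theta u}\zeta\le2M\theta+\frac14\iint_Q\zeta|\nabla v|^2 .
\]
Next, the identity $\theta^2u=\big(\frac{\theta u}\zeta\big)^3\big(\frac{(\theta\zeta)^{3/2}}{\theta^2u}\big)^2$ gives
\[
u\log_+(\theta^2u)\le3u\log_+\frac{\theta u}\zeta+2\theta^{-1/2}\zeta^{3/2}.
\]
Here $\|\zeta(t)\|_{3/2}\le C\int_0^\theta s^{-2/3}ds=C\theta^{1/3}$, so the last term has integral at most $C\theta$ over $Q$. By \eqref{gradv}, the identity $\int\zeta=M(t-t_0)$ and Lemma \ref{key},
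\[
X\le C\theta+C\iint_Q\zeta\beta^2\le C\theta+CX^{1/2}(\e X+C_\e\theta)^{1/2}.
\]
The constant $C$ does not depend on $\e$. Choosing $\e$ small proves the lemma.
\end{proof}

\begin{proof}[Proof of \textup{(B1)}]
Let
\[
m_*=\inf_{k>0}\limsup_{t\uparrow T}\int_\Omega(u(t)-k)_+ .
\]
Since $\mu_R\le CkR^4+\int(u-k)_+$ and $u$ is bounded away from time $T$, we have $m_*\ge\mu^*>0$.

For each small $\theta$, Lemma \ref{entropy} provides $t'\in(T-2\theta,T-\theta)$ with $\int u\log_+(\theta^2u)\le C$ at time $t'$. Hence there is $\Lambda>1$, independent of $\theta$, such that $\int(u(t')-\Lambda\theta^{-2})_+\le m_*/2$.

Let $\e>0$, and fix $k$ with $\int(u(t)-k)_+\le m_*+\e$ for $t$ near $T$. For small $\theta$, split $u(t')$ into
\[
\phi_1=\min\{u(t'),k\},\quad\phi_2=\min\{u(t'),\Lambda\theta^{-2}\}-\phi_1,\quad\phi_3=(u(t')-\Lambda\theta^{-2})_+ .
\]
Their masses satisfy $m_2+m_3\le m_*+\e$ and $m_3\le m_*/2$. Let $\tilde u_i,\rho_i$ be the corresponding solutions in Lemma \ref{follow}, and put $a_i=\sup_{t'<t<T}\int(\tilde u_i-\rho_i)_+$.

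We have $u=\tilde u_1+\tilde u_2+\tilde u_3$ and $\rho_1+\rho_2\le\Lambda\theta^{-2}$. So $\int(u(t)-\Lambda\theta^{-2})_+\le a_1+a_2+m_3$ on $(t',T)$, and therefore
\[
m_*\le a_1+a_2+m_3 .
\]
Lemma \ref{follow} with $\lambda=1$ shows that $a_1\to0$ as $\theta\to0$. Thus $m_2\ge a_2\ge m_*/4$ for small $\theta$. For $\phi_2$, the choice $\lambda=\theta^{-1/2}$ gives $D\le C(M+\Lambda)$. Hence $a_2\le(1-c)m_2$, with $c>0$ independent of $\e$, $k$ and $\theta$. It follows that
\[
m_*\le a_1+m_*+\e-cm_*/4 .
\]
Letting $\theta\to0$ and then $\e\to0$ gives a contradiction.
\end{proof}

\subsection{The endpoint criterion for $n\ge5$}
Let $n\ge5$ and $p=n/4>1$. The first lemma exploits the integrability of $u$ at the blow-up time, an idea from the work of Escauriaza, Seregin and \v Sver\'ak \cite{ESS}. Lemma \ref{follow} takes the place of their backward uniqueness theorem.

\begin{lemma}\label{trace}
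For each $a\in(0,1)$,
\[
\sup\{\mu_R(t):\ T-\theta\le t<T,\ a\sqrt\theta\le R\le\sqrt\theta\}\to0\qquad\text{as }\theta\to0 .
\]
\end{lemma}
\begin{proof}
Otherwise there is $\delta>0$ such that, for arbitrarily small $R$, we can find $x$ and $t'\ge T-a^{-2}R^2$ with $\int_{B_R(x)}u(t')\ge2\delta R^{n-4}$. For a large fixed $k$,
\[
\int(u-kR^{-4})_+\le Ck^{1-p}R^{n-4}\le\delta R^{n-4}.
\]
So there is a continuous $\phi$, supported in $B_{2R}(x)$, with $0\le\phi\le\min\{u(t'),kR^{-4}\}$ and $\delta R^{n-4}\le\int\phi\le CR^{n-4}$.

Apply Lemma \ref{follow} with $\lambda=1/R$. Then $D\le CR^{n-4}$. Since $\tilde u\le u$, we get $\int\min\{u,\rho\}\ge2cR^{n-4}$ on $(t',T)$. By the Gaussian upper bound, $\rho$ has mass at most $cR^{n-4}$ outside $B_{\Lambda R}(x)$ for a large fixed $\Lambda$. Thus
\[
\int_{B_{\Lambda R}(x)}u(t)\ge cR^{n-4}\qquad\text{for }t'<t<T .
\]
Let $u_T$ be a weak $L^p$ cluster point of $u(t)$ as $t\uparrow T$. By H\"older's inequality, $\|u_T\|_{L^p(B_{\Lambda R}(x))}\ge c'>0$ on arbitrarily small balls. This is impossible for an $L^p$ function.
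\end{proof}

\begin{lemma}\label{descent}
For every sufficiently small $\delta>0$ there is $A\ge1$ with the following property. Suppose that $\mu_R\le\delta$ on $[t_0,T)$ for all $R\in[r,\sqrt{T-t_0}]$. Then $\mu_R\le\delta$ on $[t_0+2Ar^2,T)$ for all $R\in[r/2,r]$.
\end{lemma}
\begin{proof}
Fix $t_1\in[t_0+2Ar^2,T)$ and $x_1\in\bar\Omega$. On $(\Omega/r)\times[0,A]$ put
\[
(U,b,\tilde\beta)(x,s)=(r^4u,\ r\nabla v,\ r\beta)(rx,\ t_1-Ar^2+r^2s).
\]
Then $U_s=\Delta U-\nabla\cdot(Ub)$ and $\|U\|_p+\|b\|_{n,\infty}\le C$. It suffices to prove that $U(A)$ has mass at most $2^{4-n}\delta$ in $B_1(x_1/r)$.

\emph{Step 1: splitting the drift.} Let $b_2=b\one_{\{\tilde\beta>\delta\}}$ and $b_1=b-b_2$. By Lemma \ref{weak}, $|b_1|\le CA^{-1/2}+V$ with $\|V\|_{n,\infty}\le C\delta^{3/4}$. The set $\{\tilde\beta(s)>\delta\}$ has measure at most $C_\delta$, so $\||b_2|^2\|_{n/(n-1)}\le C_\delta$. We rescale the embedding $H^1(\Omega)\hookrightarrow L^{2n/(n-2),2}(\Omega)$ and use $r^2\le T/A$. This gives
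\begin{equation}\label{sob}
\begin{aligned}
\|\psi\|_{2n/(n-2)}^2&\le C\|\nabla\psi\|_2^2+CA^{-1}\|\psi\|_2^2,\\
\int|b_1|^2\psi^2&\le C\delta^{3/2}\|\nabla\psi\|_2^2+CA^{-1}\|\psi\|_2^2 .
\end{aligned}
\end{equation}

\emph{Step 2: a backward problem.} Let $0\le\xi\le1$ be smooth, equal to $1$ on $B_1(x_1/r)$ and zero outside $B_2(x_1/r)$. For bounded $g\ge0$, let $h$ solve
\[
h_s+\Delta h+b_1\cdot\nabla h=-|b_2|^2-g,\qquad\partial_\nu h=0,\qquad h(A)=\xi .
\]
The coefficients are bounded because $t_1<T$. So there is a strong solution, and it is positive for $s<A$.

Put $m=\frac{n-2}{n-3}$, $q=\frac{n}{n-3}$ and $F=\sup_s\||b_2|^2+g\|_{n/(n-1)}$. We test the equation by $h^{m-1}$ and apply \eqref{sob} to $\psi=h^{m/2}$. The source term is at most $F\|h\|_q^{m-1}$. If $\delta$ is small, we obtain
\[
-\frac d{ds}\int h^m+c\|h\|_q^m\le\frac CA\int h^m+CF^m .
\]
Fix such a $\delta$; constants may now depend on it. By the Gronwall and H\"older inequalities,
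\begin{equation}\label{havg}
\frac1A\int_0^A\|h\|_q\,ds\le C(1+F).
\end{equation}
We next use an exponential transform familiar from the theory of BMO martingales \cite{Ka}:
\[
(\partial_s+\Delta+b\cdot\nabla)(1-e^{-h})=e^{-h}\big(b_2\cdot\nabla h-|\nabla h|^2-|b_2|^2-g\big)\le-ge^{-h}.
\]
Multiply by $U$ and integrate. The exponent conjugate to $q$ is $n/3$, and $\|U\one_{\{U\le\eta\}}\|_{n/3}\le C\eta^{1/4}$. So for $0\le s<A$ and $\eta>0$,
\begin{equation}\label{dual}
\begin{aligned}
\int U(A)(1-e^{-\xi})+\int_s^A\!\!\int Uge^{-h}&\le\int U(s)\min\{h(s),1\}\\
&\le\int_{\{U(s)>\eta\}}U(s)+C\eta^{1/4}\|h(s)\|_q .
\end{aligned}
\end{equation}

\emph{Step 3: two choices of $g$.} First take $g=\one_{\{U>\eta\}}$. The $L^p$ bound gives $F\le C_\eta$ and $\int_{\{U>\eta\}}U\le C_\eta$. By \eqref{havg}, there is $s\le A/2$ with $\|h(s)\|_q\le C_\eta$. So \eqref{dual} yields $\int_{A/2}^A\int Uge^{-h}\le C_\eta$. Also, for $L>0$,
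\[
\int_{\{h>L\}}U\le C(\|h\|_q/L)^\sigma,\qquad\sigma=\tfrac{n-4}{n-3}\in(0,1).
\]
Together with \eqref{havg}, these estimates give
\[
\frac1A\int_{A/2}^A\int_{\{U>\eta\}}U\le C_\eta\Big(\frac{e^L}A+L^{-\sigma}\Big).
\]
Now take $g=0$, so that $F\le C$, and average \eqref{dual} over $s\in(A/2,A)$. We get
\[
\int_{B_1(x_1/r)}U(A)\le C_\eta\Big(\frac{e^L}A+L^{-\sigma}\Big)+C\eta^{1/4}.
\]
Choose $\eta$ small, then $L$ large, and then $A$ large.
\end{proof}

\begin{proof}[Proof of \textup{(B3)}]
Take a small $\delta<\mu^*$, let $A$ be given by Lemma \ref{descent}, and choose $a$ with $3Aa^2<1$. By Lemma \ref{trace}, the hypothesis of Lemma \ref{descent} holds with $t_0=T-\theta$ and $r=a\sqrt\theta$ for some small $\theta$. Apply that lemma successively with the radii $2^{-j}r$. The waiting times add up to $\frac83Ar^2<\theta$. Hence there is $t_\infty<T$ such that $\mu_R\le\delta$ on $[t_\infty,T)$ for all $R\le\sqrt\theta$. Since $u$ is bounded up to time $t_\infty$, we get $\mu^*\le\delta$, a contradiction.
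\end{proof}

\subsection{Radial solutions}
We no longer assume a bound in $L^{n/4}$. The first lemma needs no symmetry.

\begin{lemma}\label{morrey}
For $R\le1$ we have $\iint_{Q_R}|\nabla v|^2\le CR^n$.
\end{lemma}
\begin{proof}
It suffices to consider times after $t_0=T/2$. Let $f_1=wz\one_{Q_{2R}\cap\{t>t_0\}}$. Let $v_1$ and $v_2$ solve the Neumann problems
\[
\partial_tv_1-\Delta v_1=f_1,\qquad2\partial_tv_2-\Delta v_2=f_1,\qquad v_1(t_0)=v_2(t_0)=0 .
\]
As in \eqref{riesz}, it follows from \eqref{fmorrey} that $|\nabla(v-v_1)|\le C/R$ on $Q_R$.

The function $Z=\int_{t_0}^tz$ satisfies $Z_t=z$ and $Z_t-\Delta Z+Z=z(t_0)+\int_{t_0}^tu\ge0$. Hence
\[
(2\partial_t-\Delta)(t-t_0+1-e^{-Z})\ge2+e^{-Z}(z-Z)\ge ze^{-Z}.
\]
Since $f_1\le Kze^{-Z}$, comparison gives $0\le v_2\le K(T+1)$. Therefore
\[
\iint|\nabla v_2|^2\le\iint v_2f_1\le CR^n .
\]
Finally, $y=v_1-2v_2$ solves $y_t-\Delta y=\Delta v_2$. So $\iint|\nabla y|^2\le\iint|\nabla v_2|^2$, and the lemma follows.
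\end{proof}

Now let $\Omega$ be a ball centered at $0$, and let the data be radial. The solution is radial by uniqueness. Following \cite{JL}, consider $\mathcal U(r,t)=\int_{B_r(0)}u(t)$. It is nondecreasing in $r$, and in the interior it satisfies
\[
\mathcal U_t=\mathcal U_{rr}-b\,\mathcal U_r,\qquad b=\frac{n-1}r+v_r .
\]

\begin{lemma}\label{growth}
There is $\gamma\in(0,1)$ with the following property. Let $0<\ell\le\min\{a,\frac12\}$, let $a+\ell$ be less than the radius of $\Omega$, and let $J=[t',t]\subset(0,T)$ have length at most $2\ell^2$. Then
\[
\max_J\mathcal U(a,\cdot)\le(1-\gamma)\max_J\mathcal U(a+\ell,\cdot)+\gamma\,\mathcal U(a+\ell,t').
\]
\end{lemma}
\begin{proof}
We use Moser's logarithmic estimate \cite{Mo}. A ball of radius $2\ell$ centered on $\{|x|=a\}$ meets each sphere of radius $r\in(a,a+\ell)$ in a set of area at least $c\ell^{n-1}$. So Lemma \ref{morrey} gives $\int_J\int_a^{a+\ell}b^2\,dr\,dt\le C\ell$.

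Let $S=\max_J\mathcal U(a+\ell,\cdot)$ and $\psi=S+\e-\mathcal U$, where $\e>0$. Choose $\chi\in C_c^\infty(a,a+\ell)$ with $\int\chi^2=\ell$ and $|\chi|+\ell|\chi'|\le C$. Then
\[
\frac d{dt}\int\chi^2\log\psi=\int\chi^2(\log\psi)_r^2-\int(2\chi\chi'+b\chi^2)(\log\psi)_r\ge-\int\Big(\chi'+\frac{b\chi}2\Big)^2 .
\]
Integrate in time and use that $\psi$ is nonincreasing in $r$. This gives $\log\psi(a,\tau)\ge\log\psi(a+\ell,t')-C$ for $\tau\in J$. Now let $\e\to0$.
\end{proof}

\begin{proof}[Proof of \textup{(B2)}]
For $|x|\ge2R$, the ball $B_{2|x|}(0)$ contains at least $c(|x|/R)^{n-1}$ disjoint rotated copies of $B_R(x)$. Hence
\begin{equation}\label{pack}
\int_{B_R(x)}u(t)\le C(R/|x|)^{n-1}\,\mathcal U(2|x|,t).
\end{equation}
We distinguish whether or not the matrix is exhausted at the origin. A similar alternative for the terminal signal appears in \cite{SWY}.

\emph{Case 1: $\int_0^Tz(0,t)\,dt=\infty$.} By continuity there are $t_0<T$ and $r>0$ with $w(t_0)\le\e_*$ in $B_r(0)$. For $|x|\ge r$, \eqref{pack} gives $G_su(x)\le C_rs^{-1/2}$, so $z\le C_r$ there by \eqref{zrep}. Increase $t_0$ until $KC_r(T-t_0)\le\e_*$. Then Corollary \ref{cor}(i) gives $T=\infty$, a contradiction.

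\emph{Case 2: $z(0,\cdot)\in L^1(0,T)$.} Put $\mathcal A(\ell)=\ell^{4-n}\sup_{t<T}\mathcal U(\ell,t)$. Fix an integer $\Lambda\ge2$ with $(1-\gamma)^{\Lambda-1}\Lambda^{n-4}\le\frac12$. Let $\ell$ be small, $t>2\ell^2$ and $t'\in(t-2\ell^2,t-\ell^2)$. Lemma \ref{growth}, applied with $a=\ell,2\ell,\dots,(\Lambda-1)\ell$, gives
\[
\ell^{4-n}\mathcal U(\ell,t)\le\tfrac12\mathcal A(\Lambda\ell)+\ell^{4-n}\mathcal U(\Lambda\ell,t').
\]
We average over $t'$. By \eqref{zrep} and Lemma \ref{heat}(ii),
\[
\ell^{2-n}\int_{t-2\ell^2}^{t-\ell^2}\mathcal U(\Lambda\ell,t')\,dt'\le C\int_{t-2\ell^2}^tz(0,s)\,ds .
\]
The right side tends to $0$ with $\ell$, uniformly in $t$. For $t\le2\ell^2$ we simply have $\ell^{4-n}\mathcal U(\ell,t)\le C\ell^4$. Thus
\[
\mathcal A(\ell)\le\tfrac12\mathcal A(\Lambda\ell)+o(1)\qquad\text{as }\ell\to0 .
\]
Since $\mathcal A(\ell)\le M\ell^{4-n}$, iteration shows that $\mathcal A$ is bounded, and then that $\mathcal A(\ell)\to0$ as $\ell\to0$.

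Finally, $R^{4-n}\int_{B_R(x)}u$ is at most $C\mathcal A(3R)$ if $|x|\le2R$. By \eqref{pack}, it is at most $C(R/|x|)^3\mathcal A(2|x|)$ otherwise. Hence $\mu^*=0$, which contradicts Corollary \ref{cor}(ii).
\end{proof}

\section{Boundedness implies convergence at the optimal rates}
Let $n\ge1$, and let the solution be globally bounded. The next two lemmas prove (C).

\subsection{Upper bounds}
We run the semigroup argument of \cite{JX} twice. The first pass identifies the exact decay of $w$.

\begin{lemma}
The estimates \eqref{rates} hold.
\end{lemma}
\begin{proof}
We have $\bar z(t)=\bar u_0+(\bar z_0-\bar u_0)e^{-t}$. Since $u$, $\nabla v$ and $z$ are bounded, Lemma \ref{heat}(iii) gives
\begin{align*}
\|\nabla v(t)\|_\infty&\le Ce^{-\lambda_1t}+C\int_0^t(1+s^{-1/2})e^{-\lambda_1s}\|w(t-s)\|_\infty\,ds,\\
\|u(t)-\bar u_0\|_\infty&\le Ce^{-\lambda_1t}+C\int_0^t(1+s^{-3/4})e^{-\lambda_1s}\|\nabla v(t-s)\|_\infty\,ds,\\
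\|z(t)-\bar z(t)\|_\infty&\le Ce^{-(\lambda_1+1)t}+C\int_0^te^{-(\lambda_1+1)s}\|u(t-s)-\bar u_0\|_\infty\,ds .
\end{align*}
By \eqref{zlow}, $w$ decays exponentially. These inequalities then show that $\|z-\bar u_0\|_\infty$ does too. Hence $\int_0^tz=\bar u_0t+O(1)$ uniformly in $\Omega$, which is the assertion about $w$.

Now insert $\|w(t)\|_\infty\le Ce^{-\bar u_0t}$. The three right sides are bounded in turn by $C\omega_v$, $C\omega_u$ and $C\omega_u$. Since $\bar v-\bar v_0-\bar w_0=-\bar w$, the gradient bound also controls $v-\bar v_0-\bar w_0$.
\end{proof}

\subsection{Lower bounds}
\begin{lemma}
Let $\varphi$ be as in \textup{(C)}, and write $a_\phi(t)=\int_\Omega\phi(t)\varphi$. Then $a_v\ge c\omega_v$, $a_u\ge c\omega_u$ and $a_z\ge c\omega_u$ for large $t$, with some $c>0$.
\end{lemma}
\begin{proof}
We have $a_v(0)\ge0$ and $a_v'+\lambda_1a_v=\int wz\varphi\ge0$. By \eqref{zlow} and \eqref{rates}, this integral is at least $ce^{-\bar u_0t}$ for $t\ge1$. Hence $a_v\ge c\omega_v$ for $t\ge2$. Next, for large $t$,
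\[
a_u'+\lambda_1a_u=\int u\nabla v\cdot\nabla\varphi=\lambda_1\bar u_0a_v+O(\omega_u\omega_v)\ge c\omega_v .
\]
Since $e^{-\lambda_1t}=o(\omega_u)$ in all three cases, integration gives $a_u\ge c\omega_u$ for large $t$. The bound for $a_z$ follows from $a_z'+(\lambda_1+1)a_z=a_u$.
\end{proof}

Because $\int_\Omega\varphi=0$, these moments bound the three norms in \eqref{rates} from below, up to the factor $\|\varphi\|_1$. This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}
\bibitem{BH} J. Bretagnolle and C. Huber, Estimation des densit\'es: risque minimax, Z. Wahrsch. Verw. Gebiete 47 (1979), 119--137.
\bibitem{Cao} X. Cao, Global bounded solutions of the higher-dimensional Keller--Segel system under smallness conditions in optimal spaces, Discrete Contin. Dyn. Syst. 35 (2015), 1891--1904.
\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, $L_{3,\infty}$-solutions of the Navier--Stokes equations and backward uniqueness, Russian Math. Surveys 58 (2003), 211--250.
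\bibitem{FIIY} K. Fujie, S. Ishida, A. Ito and T. Yokota, Large time behavior in a chemotaxis model with nonlinear general diffusion for tumor invasion, Funkcial. Ekvac. 61 (2018), 37--80.
\bibitem{FIWY} K. Fujie, A. Ito, M. Winkler and T. Yokota, Stabilization in a chemotaxis model for tumor invasion, Discrete Contin. Dyn. Syst. 36 (2016), 151--169.
\bibitem{FIY} K. Fujie, A. Ito and T. Yokota, Existence and uniqueness of local classical solutions to modified tumor invasion models of Chaplain--Anderson type, Adv. Math. Sci. Appl. 24 (2014), 67--84.
\bibitem{FS1} K. Fujie and T. Senba, Application of an Adams type inequality to a two-chemical substances chemotaxis system, J. Differential Equations 263 (2017), 88--148.
\bibitem{FS2} K. Fujie and T. Senba, Blowup of solutions to a two-chemical substances chemotaxis system in the critical dimension, J. Differential Equations 266 (2019), 942--976.
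\bibitem{He} L. I. Hedberg, On certain convolution inequalities, Proc. Amer. Math. Soc. 36 (1972), 505--510.
\bibitem{JL} W. J\"ager and S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis, Trans. Amer. Math. Soc. 329 (1992), 819--824.
\bibitem{JX} H.-Y. Jin and T. Xiang, Boundedness and exponential convergence of a chemotaxis model for tumor invasion, arXiv:1604.03898.
\bibitem{Ka} N. Kazamaki, Continuous Exponential Martingales and BMO, Lecture Notes in Math. 1579, Springer, 1994.
\bibitem{MLL} X. Mao, M. Liu and Y. Li, Finite-time blowup in a fully parabolic chemotaxis model involving indirect signal production, arXiv:2503.12439.
\bibitem{Mo} J. Moser, A Harnack inequality for parabolic differential equations, Comm. Pure Appl. Math. 17 (1964), 101--134.
\bibitem{SWY} F. Shi, W. Wang and G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.
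\bibitem{Tao} Y. Tao, Boundedness in a chemotaxis model with oxygen consumption by bacteria, J. Math. Anal. Appl. 381 (2011), 521--529.
\bibitem{Wang} J. Wang, Global heat kernel estimates, Pacific J. Math. 178 (1997), 377--398.
\bibitem{Win} M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model, J. Differential Equations 248 (2010), 2889--2905.
\end{thebibliography}
\end{document}
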